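\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{punto}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Ker}{\mathbf{Ker}}
\newcommand{\Coker}{\mathbf{Coker}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Failure of fpqc descent]{An exact sequence associated with a conductor. Failure of fpqc descent for algebraic spaces and algebraic stacks}
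\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Amitsur cohomology, Descent data, Algebraic spaces, Algebraic stacks, Milnor squares, Hilbert's theorem 90}
\subjclass[2020]{14A20, 14F20, 14L15, 13B40}

\begin{abstract}
We show that fpqc descent data on algebraic spaces need not be effective, and that an algebraic stack need not be a stack for the fpqc topology. No separation axiom is imposed, as in the Stacks Project. The main tool is an exact sequence that computes the first Amitsur cohomology group of certain faithfully flat extensions built from a conductor ideal. For a smooth connected commutative affine group $H$ over a field and a group $\Gamma$ of rational points of $H$, we find that the classifying stack of $H/\Gamma$ satisfies fpqc descent if and only if $\Gamma$ is torsion.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We give a negative answer to two foundational questions: whether every fpqc descent datum on an algebraic space is effective, and whether every algebraic stack satisfies fpqc descent. For instance, the classifying stack of the smooth group algebraic space $\mathbb{G}_a/\Z$ over $\mathbb{Q}$ is not an fpqc stack. Both answers come from an exact sequence of abelian groups
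\begin{equation}\label{seq.intro}
1\to G(A)\to G(B)\xr{\kappa} G(E)/G(R)\xr{\delta}\cH^1(B/A,G)\to\cH^1(E/R,G)\to 1 .
\end{equation}
Here $\cH^1$ denotes Amitsur cohomology, and $G=H/\Gamma$ is the quotient of a smooth connected commutative algebraic group by a group of rational points. The ring $A$ shares a principal ideal $fR$ with its localization $R=A[1/t]$, and
\[
B=A+fR',\qquad E=R+fR'
\]
for a faithfully flat $R$-algebra $R'$. The extension $A\to B$ is faithfully flat (Proposition \ref{flat}). The maps in \eqref{seq.intro} are described in Section \ref{sec.exact}.

The sequence \eqref{seq.intro} resembles one in the work of G\'omez-Torrecillas and Mesablishvili \cite{GM}. They extend to comonadic morphisms of commutative algebras in a symmetric monoidal category the isomorphism
\begin{equation}\label{H90}
\cH^1(B/A,\Gm)\simeq\Ker\bigl(\Pic(A)\to\Pic(B)\bigr).
\end{equation}
Their proof identifies the group of cocycles with a more accessible group, that of invertible subobjects, and reads off $\cH^1$ as a cokernel in an exact sequence. For $G$, the extensions $B/A$ and $E/R$ turn out to have the same cocycles but different coboundaries, and the difference produces classes that no algebraic space represents (Theorem \ref{main}). For $G=\Gm/q^{\Z}$ we use \eqref{H90} to remove the last term of \eqref{seq.intro}, and get an explicit extension for which
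\[
\cH^1(B/A,G)\simeq\Z,\qquad\text{whereas}\qquad \Ker\bigl(H^1_{\et}(A,G)\to H^1_{\et}(B,G)\bigr)=0
\]
(Theorem \ref{Tate}). Thus the analogue of Hilbert's theorem 90 fails for a smooth quasi-compact group algebraic space of dimension one.

Let us recall what was known. Descent data on algebraic spaces are effective for fppf coverings, by a theorem of Artin \cite[Tag 04SK]{SP}; see \cite{dGF} for algebraic stacks. Gabber proved that all algebraic spaces are fpqc sheaves \cite[Tag 0APL]{SP}. Algebraic stacks with ind-quasi-affine diagonal are fpqc stacks \cite[Tag 0GRH]{SP}, and recent work such as \cite{Gat} still invokes the result under this hypothesis. \'Etale cohomology with torsion coefficients satisfies fpqc descent, and even arc-descent \cite{BM}; see also \cite{CSST}. Answering a question of Geraschenko, de Jong \cite{dJ} found a non-algebraic sheaf with a flat quasi-compact covering by a scheme. That is a different problem, because the covering is not required to come from a covering of the base.

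Several of our ingredients are borrowed. The ring $A$ is a pinching in the sense of Milnor and Ferrand \cite{Fe}. Our obstruction lives on a cycle of curves in a regular scheme, which is the standard reason why base change theorems fail for the sheaf $\Z$ \cite[XII, \S2]{SGA4}. The link between descent and excision for Milnor squares is a central theme of \cite{BM}, and excision for points of algebraic spaces and stacks is studied in \cite{TT,AHHR}. What we add is that certain failures of excision are detected by \emph{flat} coverings.

The last subsection deals with stacks. For affine $H$ we determine exactly when $\cB G$ is an fpqc stack (Theorem \ref{stacks}), and we exhibit a non-algebraic fpqc form of the Deligne--Mumford stack $\cB\Z$ (Corollary \ref{gerbe}). In our examples $G$ is not quasi-separated and $A$ is not noetherian, and we make no claim about descent under either of these hypotheses. The standard facts on cocycles that we use are collected in the Appendix.

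\section{Preliminaries}

Rings are commutative, and our conventions on algebraic spaces and stacks are those of \cite{SP}. We fix a field $k$, and all rings are $k$-algebras.

\begin{punto}\label{groups}{\bf The groups $H/\Gamma$.}
Throughout, $H$ is a smooth connected commutative group scheme over $k$, written multiplicatively, and $\Gamma$ is a subgroup of $H(k)$. We regard $\Gamma$ as a constant group scheme. It acts freely on $H$ by translations, so the quotient sheaf
\[
G=H/\Gamma
\]
is an algebraic space and $H\to G$ is an \'etale $\Gamma$-torsor. Thus $G$ is a smooth quasi-compact commutative group algebraic space. It is an fpqc sheaf \cite[Tag 0APL]{SP}, and it commutes with filtered colimits of rings because it is locally of finite presentation. For every ring $S$ there is an exact sequence
\begin{equation}\label{kummer}
1\to\Gamma(S)\to H(S)\to G(S)\to H^1_{\et}(S,\Gamma),
\end{equation}
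where $\Gamma(S)$ is the group of locally constant maps $\Spec S\to\Gamma$. In particular, $H(S)\to G(S)$ is onto when $S$ is strictly henselian.
\end{punto}

\begin{lemma}\label{normal}
Let $S$ be a normal noetherian ring and $\rho\in G(S)$. Some positive power of $\rho$ lifts to $H(S)$. If $\Gamma$ is torsion-free, then $\rho$ itself lifts.
\end{lemma}
\begin{proof}
We may assume that $S$ is a domain. Let $j:\Spec K\to\Spec S$ be its generic point. Every connected \'etale $S$-scheme is irreducible, so $\Gamma=j_*\Gamma$. Hence $H^1_{\et}(S,\Gamma)$ embeds in $H^1_{\et}(K,\Gamma)$. This is the group of continuous homomorphisms from the absolute Galois group of $K$ to the discrete group $\Gamma$, and each of these has finite image. Now apply \eqref{kummer}.
\end{proof}

\begin{punto}\label{hensel}{\bf Henselian pairs.}
We need two facts from \cite{Gab}.
\begin{itemize}
\item[(a)] Whether a pair $(S,J)$ is henselian depends only on the non-unital ring $J$ \cite[Tag 09XI]{SP}.
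\item[(b)] If $(S,J)$ is henselian and $\mathcal F$ is an \'etale sheaf of sets on $\Spec S$, then every section of the restriction of $\mathcal F$ to $\Spec S/J$ extends uniquely to $\Spec S$ \cite[Tag 09ZH]{SP}.
\end{itemize}
\end{punto}

\begin{punto}{\bf Milnor squares.}
Let $S\to S'$ be a ring homomorphism that maps an ideal $J$ of $S$ isomorphically onto an ideal of $S'$. We then call $J$ a \emph{common ideal} of $S$ and $S'$. One has $S=S'\times_{S'/J}S/J$, and the situation is stable under flat base change on $S$. The next lemma belongs to the circle of results of \cite{TT}; we prove the case that we need.
\end{punto}

\begin{lemma}\label{excision}
If $J$ is a common ideal of $S$ and $S'$, then the map
\[
G(S)\to G(S')\times_{G(S'/J)}G(S/J)
\]
is bijective.
\end{lemma}
\begin{proof}
After base change to a variable \'etale $S$-algebra, this becomes a morphism of sheaves on the small \'etale site of $S$. It is enough to check it on stalks. Since $G$ commutes with filtered colimits, we may therefore assume that $S$ is strictly henselian. If $J=S$, then $S'=S$ and there is nothing to prove. Otherwise $S/J$ is strictly henselian and $(S,J)$ is a henselian pair. By \ref{hensel}(a), so is $(S',J)$. In particular, the only open subset of $\Spec S'$ containing $\Spec S'/J$ is $\Spec S'$ itself.

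The statement holds for $H$ in place of $G$. Indeed, given compatible points $u'\in H(S')$ and $\bar u\in H(S/J)$, the point $\bar u$ factors through an affine open subset of $H$. Then $u'$ and all lifts of $\bar u$ to $H(S)$ factor through the same open subset, and the affine case is clear.

Let $(g',\bar g)$ be a compatible pair of points of $G$. Lift $\bar g$ to $\bar u\in H(S/J)$. The lifts of $g'$ to $H$ form an \'etale sheaf on $\Spec S'$, and $\bar u$ gives a section of its restriction to $\Spec S'/J$. By \ref{hensel}(b), this section extends to a lift $u'\in H(S')$ of $g'$. The image in $G(S)$ of $(u',\bar u)\in H(S)$ maps to $(g',\bar g)$.

Finally, let $g\in G(S)$ be trivial in both $G(S')$ and $G(S/J)$, and lift it to $u\in H(S)$. After multiplying $u$ by an element of $\Gamma$, we may assume that its image $\bar u$ in $H(S/J)$ is $1$. Its image $u'$ in $H(S')$ is a locally constant map to $\Gamma$ that equals $1$ on $\Spec S'/J$. Hence $u'=1$, and so $u=1$.
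\end{proof}

\section{Faithfully flat extensions associated to a conductor}

\begin{definition}
A \emph{conductor datum} $(A,t,f)$ consists of a ring $A$, a non-zero-divisor $t\in A$, and a non-zero-divisor $f$ of $R=A[1/t]$ such that $fR\subseteq A$. We put
\[
D=A/fR,\qquad C=R/fR=D[1/t].
\]
\end{definition}

Fix a conductor datum and a faithfully flat $R$-algebra $R'$. Consider the subrings
\[
B=A+fR',\qquad E=B[1/t]=R+fR'
\]
of $R'$. Faithful flatness gives $R\cap fR'=fR$, and hence also $A\cap fR'=fR$. So $fR'$ is a common ideal of $B$, $E$ and $R'$, and
\begin{equation}\label{quotients}
B/fR'=D,\qquad E/fR'=C.
\end{equation}

\begin{proposition}\label{flat}
The $A$-module $B/A$ is isomorphic to $R'/R$, and $A\to B$ is faithfully flat.
\end{proposition}
\begin{proof}
The element $f$ is a non-zero-divisor of the flat $R$-algebra $R'$. Therefore
\[
B/A\simeq fR'/(A\cap fR')=fR'/fR\simeq R'/R .
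\]
An injective ring homomorphism is faithfully flat if and only if its cokernel is a flat module. Thus $R'/R$ is flat over $R$. As $R$ is a localization of $A$, it is flat over $A$ too, and the same criterion shows that $A\to B$ is faithfully flat.
\end{proof}

For $n\geq1$, write $B_n$ for the $n$-th tensor power of $B$ over $A$, and $E_n=B_n[1/t]$ for that of $E$ over $R$. Applying the projections \eqref{quotients} to every factor gives surjections $B_n\to D$ and $E_n\to C$. They commute with the cofaces, which insert a factor $1$.

\begin{proposition}\label{common}
The kernel $J_n$ of $B_n\to D$ is a common ideal of $B_n$ and $E_n$, and $E_n/J_n=C$.
\end{proposition}
\begin{proof}
The kernel of $E_n\to C$ is $J_n[1/t]$, so we must show that $t$ acts bijectively on $J_n$. It does so on $B/A\simeq R'/R$. By induction, the exact sequences
\[
0\to B_{n-1}\to B_n\to B_{n-1}\otimes_A(B/A)\to0
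\]
show that it does so on $B_n/A$. Since $A\to D$ is onto with kernel $fR$, we have an exact sequence
\[
0\to fR\to J_n\to B_n/A\to 0 .
\]
As $t$ acts bijectively on both ends, the claim follows.
\end{proof}

\begin{remark}\label{basechange}
These constructions commute with flat base change. If $A_1$ is a flat $A$-algebra, then $(A_1,t,f)$ is a conductor datum, and its extension associated to $A_1\otimes_AR'$ is $A_1\otimes_AB$.
\end{remark}

\section{An exact sequence of Amitsur cohomology groups}\label{sec.exact}

We keep the notation of the previous section. The groups $\cZ^1$ and $\cH^1$ and the differential $d$ are recalled in the Appendix.

\subsection{Cocycles and coboundaries}

\begin{proposition}\label{cocycles}
The natural map $\cZ^1(B/A,G)\to\cZ^1(E/R,G)$ is an isomorphism.
\end{proposition}
\begin{proof}
Lemma \ref{excision} and Proposition \ref{common} give
\begin{equation}\label{fibre}
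G(B_n)=G(E_n)\times_{G(C)}G(D)\qquad(n\geq1).
\end{equation}
In this description each coface acts as the identity on $G(D)$ and on $G(C)$. The differential $G(B_2)\to G(B_3)$ is an alternating product of three cofaces, so it sends $(c,e)$ to $(dc,e)$. Thus $(c,e)$ is a cocycle exactly when $c$ is a cocycle and $e=1$. This proves injectivity.

For the same reason, any $c\in G(E_2)$ has the same image in $G(C)$ as $dc$. If $c$ is a cocycle, this image is $1$. Then $(c,1)$ is an element of $G(B_2)$, and it is a cocycle mapping to $c$.
\end{proof}

Define the \emph{gluing group} of the conductor datum by
\[
\cQ(A)=\Coker\bigl(G(D)\times G(R)\to G(C)\bigr).
\]
Let $\kappa:G(B)\to G(E)/G(R)$ be induced by the inclusion $B\subseteq E$. For $\sigma\in G(E)$, let $c_\sigma\in\cZ^1(B/A,G)$ be the cocycle that corresponds to $d\sigma$ under Proposition \ref{cocycles}. Let $\delta$ send the coset of $\sigma$ to the class of $c_\sigma$.

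\begin{theorem}\label{exact}
The sequence
\[
1\to G(A)\to G(B)\xr{\kappa} G(E)/G(R)\xr{\delta}\cH^1(B/A,G)\to\cH^1(E/R,G)\to 1
\]
is exact. Moreover, the projection $E\to C$ induces an injective homomorphism $\Coker(\kappa)\to\cQ(A)$.
\end{theorem}
\begin{proof}
Since $G$ is an fpqc sheaf, $d$ identifies the coboundaries of $B/A$ with $G(B)/G(A)$, and those of $E/R$ with $G(E)/G(R)$. By Proposition \ref{cocycles} these are nested subgroups of one group of cocycles, the inclusion being induced by $\kappa$. This gives the exact sequence.

The map $\Coker(\kappa)\to\cQ(A)$ is well defined because $B\to C$ factors through $D$. Suppose that $\sigma\in G(E)$ has trivial image in $\cQ(A)$. After multiplying $\sigma$ by an element of $G(R)$, we may assume that its image in $G(C)$ comes from $G(D)$. Then $\sigma$ comes from $G(B)$, by \eqref{fibre} for $n=1$.
\end{proof}

\subsection{Every gluing class is an Amitsur class}

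So far $R'$ was arbitrary. We now choose it so as to reach a given element of $\cQ(A)$. Say that $R'$ is \emph{adapted} to $\tau\in G(C)$ if the image of $\tau$ in $G(R'/fR')$ lifts to $G(R')$.

\begin{lemma}\label{adapted}
Every $\tau\in G(C)$ admits an adapted faithfully flat \'etale $R$-algebra.
\end{lemma}
\begin{proof}
Let $S$ be a strict henselization of $R$ at a prime. If $f$ is a unit of $S$, then $G(S/fS)$ is trivial. Otherwise $S/fS$ is strictly henselian, so the image of $\tau$ lifts to $H(S/fS)$. It lifts further to $H(S)$, because $H$ is smooth and $S$ is henselian. In both cases the image of $\tau$ in $G(S/fS)$ lifts to $G(S)$.

Since $G$ commutes with filtered colimits, a lift already exists over an affine \'etale neighbourhood of the prime. Finitely many of these neighbourhoods cover $\Spec R$, and we take the product of their rings.
\end{proof}

\begin{corollary}\label{realize}
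Let $R'$ be adapted to $\tau\in G(C)$. Then $\tau$ lifts to some $\sigma\in G(E)$. For every flat $A$-algebra $A_1$ and every $n\in\Z$, the class of $c_\sigma^{\,n}$ is trivial in $\cH^1(A_1\otimes_AB/A_1,G)$ if and only if the class of $\tau^n$ is trivial in $\cQ(A_1)$.
\end{corollary}
\begin{proof}
Lemma \ref{excision} for the common ideal $fR'$ of $E$ and $R'$ gives
\[
G(E)=G(R')\times_{G(R'/fR')}G(C),
\]
so $\sigma$ exists. The second assertion is Theorem \ref{exact} for $(A_1,t,f)$, in view of Remark \ref{basechange}.
\end{proof}

\section{Applications}

We now construct a gluing class that survives strict henselization, and draw the consequences for descent.

\subsection{Descent data on algebraic spaces}\label{construction}

Suppose that $\Gamma$ contains an element $\gamma$ of infinite order, and that we are given:
\begin{itemize}
\item a smooth connected affine curve $V$ over $k$, with points $p_0,p_1\in V(k)$;
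\item a morphism $\nu:V\to H$ with $\nu(p_0)=1$ and $\nu(p_1)=\gamma$;
\item a function $\phi\in\cO(V)$ whose divisor is $p_0+p_1$.
\end{itemize}
If $H$ is $\Gm$ or $\mathbb G_a$, we may take $V=H$. For general $H$, such data exist once $k$ is replaced by its algebraic closure. Indeed, the points $1$ and $\gamma$ then lie on an irreducible curve in $H$ \cite[\S6]{Mu}. We normalize this curve, choose $p_0,p_1$ over $1,\gamma$, and pass to an affine neighbourhood of $\{p_0,p_1\}$ on which $p_0+p_1$ is principal.

Let $y$ and $t$ be indeterminates, and put
\[
P=\cO(V)[y],\qquad f=y(y-\phi),\qquad N=P/fP .
\]
The substitutions $y\mapsto0$ and $y\mapsto\phi$ identify $N$ with $\cO(V)\times_{k\times k}\cO(V)$. Thus $\Spec N$ consists of two copies of $V$, glued at $p_0$ and at $p_1$. Both $\nu(p_0)$ and $\nu(p_1)$ are trivial in $G(k)$. By Lemma \ref{excision} there is therefore a unique element
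\[
\tau\in G(N)
\]
that restricts to $1$ on the copy $y=0$, and to the class of $\nu$ on the copy $y=\phi$.

Inside $P[t^{\pm1}]$, consider
\[
\mathfrak m=tP[t]+fP[t^{\pm1}],\qquad A_0=k+\mathfrak m .
\]
The ring $A_0$ is the inverse image of the subring $k+tN[t]$ of $N[t^{\pm1}]$. Hence $\mathfrak m$ is a maximal ideal of $A_0$ with residue field $k$. We define
\[
A=(A_0)_{\mathfrak m}.
\]
Since $A_0[1/t]=P[t^{\pm1}]$, the triple $(A,t,f)$ is a conductor datum. The ring $R$ is a localization of $P[t^{\pm1}]$, so it is a regular noetherian domain. The ring $C$ is a localization of $N[t^{\pm1}]$, and we write $\tau$ also for the image of $\tau$ in $G(C)$.

\begin{remark}
The local domain $A$ is normal. Indeed, an element of its fraction field that is integral over $A_0$ lies in $P[t^{\pm1}]$. Its image in $N[t^{\pm1}]$ is integral over $k+tN[t]$, and so lies in $N[t]$, because $N$ is reduced. The constant term of this image is algebraic over $k$. It belongs to $k$, since $\Spec N$ is reduced, connected and has a rational point.
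\end{remark}

Let $k^s$ be a separable closure of $k$ and $\wt A$ the corresponding strict henselization of $A$. Let $\wt R$, $\wt D$ and $\wt C$ be the rings attached to $(\wt A,t,f)$.

\begin{proposition}\label{infinite}
The class of $\tau$ in $\cQ(\wt A)$ has infinite order.
\end{proposition}
\begin{proof}
Suppose that a positive power of $\tau$ is the product of the images of some $\beta\in G(\wt D)$ and some $\rho\in G(\wt R)$. The ring $\wt D$ is strictly henselian, so $\beta$ lifts to $H(\wt D)$. The ring $\wt R$ is a filtered colimit of \'etale $R$-algebras, and these are normal and noetherian. By Lemma \ref{normal}, a positive power of $\rho$ lifts to $H(\wt R)$. Consequently there are $m>0$ and $u\in H(\wt C)$ such that $u$ lifts $\tau^m$.

Put $N^s=N\otimes_kk^s$. The ring $k^s+tN^s[[t]]$ is local with residue field $k^s$. It is henselian by \ref{hensel}(a), because the pair $(N^s[[t]],tN^s[[t]])$ is. Now $\wt D$ is the strict henselization of $k+tN[t]$ at $tN[t]$. So the inclusion of $k+tN[t]$ in $k^s+tN^s[[t]]$ extends to $\wt D$. Inverting $t$, we obtain a homomorphism of $N$-algebras $\wt C\to N^s((t))$.

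Composing it with the substitutions $y\mapsto0$ and $y\mapsto\phi$ gives two homomorphisms
\[
\lambda_0,\lambda_1:\wt C\to\Lambda=(\cO(V)\otimes_kk^s)((t)).
\]
The curve $V$ is smooth and connected with a rational point, hence geometrically integral. So $\Lambda$ is a domain and $\Gamma(\Lambda)=\Gamma$. By the definition of $\tau$ and by \eqref{kummer}, there are $a,b\in\Gamma$ such that
\[
\lambda_0(u)=a,\qquad\lambda_1(u)=b\,\nu^m\qquad\text{in }H(\Lambda).
\]
Let $e_j:\Lambda\to k^s((t))$ be evaluation at $p_j$, for $j=0,1$. As $\phi(p_j)=0$, we have $e_j\lambda_0=e_j\lambda_1$. For $j=0$ this yields $a=b$, and for $j=1$ it yields $a=b\gamma^m$. Hence $\gamma^m=1$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Assume that $\Gamma$ is not a torsion group. Then there exist a normal local domain $A$ over $k$, a faithfully flat $A$-algebra $B$ and a cocycle $c\in\cZ^1(B/A,G)$ such that $c^n$ is not effective for any $n\neq0$. In particular:
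\begin{itemize}
\item[(i)] the smooth quasi-compact algebraic space $G_B$ over $B$ carries a descent datum relative to $A\to B$ that is not effective in the category of algebraic spaces;
\item[(ii)] there is an fpqc $G$-torsor over $A$ that is not an algebraic space and is not fppf locally trivial.
\end{itemize}
\end{theorem}
\begin{proof}
Extending $k$ if necessary, construct $A$ and $\tau$ as above. By Lemma \ref{adapted} we can choose $R'$ adapted to $\tau$. The algebra $B=A+fR'$ is faithfully flat by Proposition \ref{flat}. Let $c=c_\sigma$ be as in Corollary \ref{realize}.

By that corollary and Proposition \ref{infinite}, for $n\ne0$ the cocycle $c^n$ does not become a coboundary over $\wt A$. By Proposition \ref{effective} it is not effective. The same proposition shows that the torsor $X_c$ of the Appendix has the properties in (ii).
\end{proof}

If $k$ is countable, so are $A$ and $B$. Thus the example does not depend on how the size of the fpqc site is handled.

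\subsection{Amitsur cohomology of $\Gm/q^{\Z}$}\label{explicit}

Let $q\in k^\times$ have infinite order, and take
\[
H=V=\Spec k[x^{\pm1}],\qquad\Gamma=q^{\Z},\qquad\nu=x,\qquad\phi=(x-1)(x-q).
\]
Let $A$ and $\tau$ be as in Subsection \ref{construction}. In this case we can write down an adapted algebra. Put
\[
h_0=1+\frac{y}{x-q},\qquad h_1=1+\frac{y}{q(x-1)},
\]
and
\[
R_0=R[(x-q)^{-1},h_0^{-1}],\qquad R_1=R[(x-1)^{-1},h_1^{-1}],\qquad R'=R_0\times R_1 .
\]
On $y=0$ we have $h_0=h_1=1$, while on $y=\phi$ we have $h_0=x$ and $h_1=x/q$. So the open sets $\Spec R_0$ and $\Spec R_1$ cover $\Spec C$. Moreover $1+fR\subseteq A^\times$, so $f$ lies in the Jacobson radical of $R$. Hence these open sets cover $\Spec R$, and $R'$ is faithfully flat.

The class of $h_i$ agrees with $\tau$ on both components of $\Spec R_i/fR_i$. By Lemma \ref{excision}, it lifts the image of $\tau$. Thus $R'$ is adapted to $\tau$. We put $B=A+fR'$ and choose $\sigma$ as in Corollary \ref{realize}.

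\begin{theorem}\label{Tate}
For this extension and $G=\Gm/q^{\Z}$, the group $\cH^1(B/A,G)$ is infinite cyclic, generated by the class of $c_\sigma$. Only the trivial class is effective, so the map $H^1_{\et}(A,G)\to H^1_{\et}(B,G)$ is injective.
\end{theorem}
\begin{proof}
We first show that $\cH^1(E/R,G)$ is trivial. By \ref{torsors} it embeds in $\cH^1(R'/R,G)$. The latter is the \v Cech cohomology of a covering by two open sets, that is, the cokernel of
\[
G(R_0)\times G(R_1)\to G(R_0\otimes_RR_1).
\]
By Lemma \ref{normal}, every element of $G(R_0\otimes_RR_1)$ is the class of a unit. So this cokernel is a quotient of $\cH^1(R'/R,\Gm)$, which is a subgroup of $\Pic(R)$ by \eqref{H90}. As $R$ is a localization of $k[x^{\pm1},y,t^{\pm1}]$, it is factorial, and $\Pic(R)$ is trivial.

By Theorem \ref{exact}, it follows that $\cH^1(B/A,G)\simeq\Coker(\kappa)$ embeds in $\cQ(A)$. Under this embedding, the class of $c_\sigma$ goes to that of $\tau$. We claim that $\tau$ generates $\cQ(A)$.

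The ring $C$ is the fibre product of $R/(y)$ and $R/(y-\phi)$ over
\[
R/(y,x-1)\times R/(y,x-q).
\]
The first two rings are localizations of $k[x^{\pm1},t^{\pm1}]$, and the two displayed factors are localizations of $k[t^{\pm1}]$. Let $g\in G(C)$. By Lemma \ref{normal}, its images in $G(R/(y))$ and $G(R/(y-\phi))$ are the classes of units $u_0$ and $u_1$. By \eqref{kummer} there are integers $a,b$ such that $u_1=q^au_0$ on $x=1$ and $u_1=q^bu_0$ on $x=q$.

The units $u_0$ and $q^{-a}x^{a-b}u_1$ therefore agree on both loci, and define a unit $u$ of $C$. By Lemma \ref{excision}, the class of $u$ in $G(C)$ is $g\tau^{a-b}$. Since $f$ lies in the Jacobson radical of $R$, the unit $u$ lifts to $R^\times$. So $g=\tau^{b-a}$ in $\cQ(A)$, which proves the claim.

Thus the class of $c_\sigma$ generates $\cH^1(B/A,G)$. By the proof of Theorem \ref{main}, $c_\sigma^{\,n}$ is not effective for $n\neq0$, and in particular it is not a coboundary. The last assertion follows from \ref{torsors} and Proposition \ref{effective}.
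\end{proof}

\subsection{Algebraic stacks}

Let $\cB G$ be the stack of fppf $G$-torsors. It is an algebraic stack, smooth and quasi-compact over $k$, with quasi-compact diagonal.

\begin{theorem}\label{stacks}
If $\Gamma$ is not a torsion group, then $\cB G$ is not a stack for the fpqc topology. If $H$ is affine, then $\cB G$ is a stack for the fpqc topology if and only if $\Gamma$ is a torsion group.
\end{theorem}
\begin{proof}
The cocycle $c$ of Theorem \ref{main} is a descent datum on the trivial object of $\cB G(B)$. An object of $\cB G(A)$ inducing it would be an algebraic space isomorphic to $X_c$, and there is none.

Now let $H$ be affine and $\Gamma$ torsion. The isomorphism sheaves of $\cB G$ are algebraic spaces, hence fpqc sheaves. So we only have to descend a torsor along a faithfully flat ring map $S\to S'$, and we may replace $S'$ by a faithfully flat $S'$-algebra. We can then assume that the torsor over $S'$ is trivial, so that the descent datum is given by some $c\in\cZ^1(S'/S,G)$.

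The \'etale sheaf $G$ is the filtered colimit of the smooth affine groups $H/\Gamma_0$, where $\Gamma_0$ runs over the finite subgroups of $\Gamma$. Sections over affine schemes commute with this colimit. Hence $c$ is the image of a cocycle $c_0$ with values in some $H/\Gamma_0$. By descent for affine schemes, $c_0$ is effective, so $X_{c_0}$ has sections \'etale locally (Proposition \ref{effective}). Through the map $X_{c_0}\to X_c$, so does $X_c$. Thus $X_c$ is an object of $\cB G(S)$ that induces the given descent datum.
\end{proof}

\begin{corollary}
Over every non-empty scheme $T$ there is an algebraic stack that does not satisfy fpqc descent.
\end{corollary}
\begin{proof}
Let $k=k_0(q)$, where $k_0$ is a residue field of $T$ and $q$ is an indeterminate, and regard $\cB(\Gm/q^{\Z})$ as a stack over $T$.
\end{proof}

Being an algebraic stack is not an fpqc local condition on the base, even for forms of an \'etale stack with separated diagonal.

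\begin{corollary}\label{gerbe}
Let $A\to B$ be as in Subsection \ref{explicit}. There is an fpqc stack $\mathcal X$ over $A$ with $\mathcal X_B\simeq(\cB\Z)_B$ that is not algebraic and has no object over $\wt A$.
\end{corollary}
\begin{proof}
Let $X=X_{c_\sigma}$, with $\Gm$ acting through $G$. Let $\mathcal X$ classify the pairs formed by a $\Gm$-torsor and an equivariant map from it to $X$. This is an fpqc stack, because $\Gm$-torsors satisfy fpqc descent and $X$ is an fpqc sheaf. Over $B$ it becomes $[G/\Gm]\simeq\cB\Z$.

Every $\Gm$-torsor over the local ring $\wt A$ is trivial, and $X(\wt A)$ is empty. So $\mathcal X(\wt A)$ is empty. Finally, $X\to\mathcal X$ is representable by $\Gm$-torsors. If $\mathcal X$ were algebraic, the sheaf $X$ would be an algebraic stack, hence an algebraic space, contrary to Theorem \ref{Tate}.
\end{proof}

\begin{remark}
Milnor squares are pushouts in the category of quasi-separated algebraic stacks \cite{AHHR}. This fails for arbitrary algebraic stacks. The trivial $G$-torsors over $\wt R$ and $\wt D$, identified over $\wt C$ by $\tau$, do not come from an object of $\cB G(\wt A)$. Indeed, such an object would be a trivial torsor, and then $\tau$ would be trivial in $\cQ(\wt A)$, contrary to Proposition \ref{infinite}.
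\end{remark}

\appendix

\section{Classical facts on cocycles and torsors}

Let $S\to S'$ be faithfully flat, and let $G$ be a smooth commutative group algebraic space over $k$.

\begin{punto}{\bf Amitsur cohomology.}
The Amitsur complex begins with
\[
G(S')\xr{d}G(S'\otimes_SS')\xr{d}G(S'\otimes_SS'\otimes_SS'),\qquad d\beta=\beta_2\beta_1^{-1},\quad dc=c_{23}\,c_{13}^{-1}c_{12},
\]
where the subscripts indicate the tensor factors used. The kernel of the first map is $G(S)$, because $G$ is an fpqc sheaf. The kernel of the second is the group $\cZ^1(S'/S,G)$ of cocycles, and
\[
\cH^1(S'/S,G)=\cZ^1(S'/S,G)/dG(S').
\]
For $G=\Gm$ this group is isomorphic to the kernel of $\Pic(S)\to\Pic(S')$; see \cite[Corollary 4.6]{CR} and \cite[\S4.2]{GM}.
\end{punto}

\begin{punto}\label{torsors}{\bf The torsor of a cocycle.}
For a cocycle $c$ and an $S$-algebra $S_1$, let $c_{S_1}$ be the base change of $c$, and put
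\[
X_c(S_1)=\{\beta\in G(S_1\otimes_SS')\ :\ d\beta=c_{S_1}\}.
\]
This is the fpqc sheaf obtained by descending $G_{S'}$ along translation by $c$. It has a point over $S_1$ exactly when $c_{S_1}$ is a coboundary.

The assignment $c\mapsto X_c$ identifies $\cH^1(S'/S,G)$ with the group of isomorphism classes of fpqc sheaf torsors under $G$ that become trivial over $S'$. Consequently, a homomorphism $S'\to S''$ of faithfully flat $S$-algebras induces an injection $\cH^1(S'/S,G)\to\cH^1(S''/S,G)$.

We call $c$ \emph{effective} if $X_c$ is an algebraic space. Since algebraic spaces are fpqc sheaves, this means precisely that the descent datum on $G_{S'}$ given by $c$ is effective in the category of algebraic spaces.
\end{punto}

\begin{proposition}\label{effective}
For a cocycle $c$, the following are equivalent:
\begin{itemize}
\item[(i)] $c$ is effective;
\item[(ii)] $X_c$ has sections \'etale locally on $\Spec S$;
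\item[(iii)] $X_c$ has sections fppf locally on $\Spec S$.
\end{itemize}
In this case $c$ becomes a coboundary over every strict henselization of $S$.
\end{proposition}
\begin{proof}
If $X_c$ is an algebraic space, then $X_c\to\Spec S$ is smooth and surjective, since this can be checked over $S'$. So (i) implies (ii), which clearly implies (iii). Under (iii), $X_c$ is fppf locally isomorphic to $G$, hence an algebraic space by \cite[Tag 04SK]{SP}. The last assertion follows from (ii).
\end{proof}

\end{document}
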